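\documentclass{amsart}
\usepackage[british]{babel}
\usepackage{amssymb}
\title[Extremal values of symmetric power $L$-functions]{Extremal values of symmetric power $L$-functions of elliptic curves and the conjecture of Montgomery and Vaughan}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\newtheorem{corint}[thmint]{Corollary}
\newtheorem{propint}[thmint]{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{remint}{Remark}
\DeclareMathOperator{\sym}{Sym}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bl}{\boldsymbol{\ell}}
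\newcommand{\un}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Bigl\langle #1\Bigr\rangle}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{abstract}
We prove that the Frobenius angles of semistable elliptic curves of height at most $X$ are independent at all primes up to $c\log X\log\log\log X$. The Chinese remainder theorem, like the trace formulas for modular forms, stops at primes of size $\log X$. Outside a thin set of curves, we obtain the joint complex moments of the symmetric power $L$-functions at $1$ up to order $c\log X\log\log\log X$. We deduce an asymptotic formula for their large deviations. It contains the first conjecture of Montgomery and Vaughan for this family, for every symmetric power and for both tails. We also find newforms of weight $2$ and squarefree level whose symmetric square $L$-value at $1$ is smaller than those known so far. All results are unconditional.
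\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Write $\log_k$ for the $k$-fold iterated logarithm. Littlewood \cite{L28} deduced from the Riemann hypothesis for $L(s,\chi_d)$ that $L(1,\chi_d)\leq(2+o(1))e^\gamma\log_2|d|$. Montgomery \& Vaughan \cite{MV99} made three conjectures on the frequency of values of this order. The first says that the proportion of $|d|\leq x$ with $L(1,\chi_d)\geq e^\gamma\log_2|d|$ lies between $\exp(-c_2\log x/\log_2x)$ and $\exp(-c_1\log x/\log_2x)$, and similarly for small values. Granville \& Soundararajan \cite{GS03} proved it, using the bounds of Graham \& Ringrose \cite{GR90} for character sums to smooth moduli.

Let now $f$ be a newform of weight $2$ and squarefree level $N$. The extremal values of $L(1,\sym^mf)$ were studied by Royer \& Wu \cite{RW05} for $m=2$ and by Cogdell \& Michel \cite{CM04} for general $m$. In \cite{RW07}, Royer \& Wu computed the complex moments twisted by $L(1/2,f)$, up to order $c\log N/(\log_2N\log_3N)$. They also related the extremal values to the Hecke eigenvalues at small primes, and asked which symmetric powers can be extremal together. Cogdell \& Michel raised the problem of proving analogues of the conjectures of Montgomery \& Vaughan. For the first conjecture, the upper bound is known \cite{LW08,X15}. The lower bounds of Liu, Royer \& Wu \cite{LRW08}, Lamzouri \cite{La10} and Xiao \cite{X15} concern thresholds below the conjectured one.

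These works meet a common obstacle. To make $L(1,\sym^mf)$ as large as $(e^\gamma\tau)^{m+1}$, one has to control the eigenvalues $\lambda_f(p)$ for $p$ up to about $e^\tau$. The trace formulas evaluate the mean of $\lambda_f(n)$ only for $n\leq N^{O(1)}$. They therefore reach the primes $p\ll\log N$, that is $\tau\leq\log_2N+O(1)$, and no further.

In this paper we pass this limit for the newforms attached to semistable elliptic curves. The main step is an independence theorem for Hecke eigenvalues (Theorem~\ref{thm:ind}). It yields the moments (Theorem~\ref{thm:mom}), the large deviations (Theorem~\ref{thm:tail}), the first conjecture of Montgomery \& Vaughan (Corollary~\ref{cor:MV}) and new small values of $L(1,\sym^2f)$ (Corollary~\ref{cor:small}).

We first describe the family and its random model. Each semistable elliptic curve over $\Q$ has exactly one equation
\begin{equation}\label{eq:W}
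y^2+a_1xy+a_3y=x^3+a_2x^2+ax+b
\end{equation}
with $a_1,a_3\in\{0,1\}$, $a_2\in\{-1,0,1\}$, $a,b\in\Z$, and with coprime invariants $c_4$ and $\Delta\neq0$. Let $\Sc(X)$ be the set of these curves with $|a|\leq X^2$ and $|b|\leq X^3$. Then $\#\Sc(X)\asymp X^5$. The conductor $N_E$ of $E\in\Sc(X)$ is the radical of $\Delta$, so it is squarefree and $O(X^6)$. By modularity, $E$ corresponds to a newform of weight $2$ and level $N_E$.

Let $\Omega_p$ be the set of Weierstrass equations over $\F_p$ that define a smooth or nodal cubic. For $C\in\Omega_p$ put $\lambda(C)=(p+1-\#C(\F_p))/\sqrt p$. If $C$ is nodal, then $\lambda(C)=\pm p^{-1/2}$. If $C$ is smooth, then $\lambda(C)=2\cos\theta$ with $\theta\in[0,\pi]$. Define
\begin{equation}\label{eq:ell}
\ell_{m,p}(C)=
\begin{cases}
-\sum_{j=0}^m\log\bigl(1-e^{i(m-2j)\theta}/p\bigr)&\text{if $C$ is smooth,}\\
-\log\bigl(1-\lambda(C)^m/p\bigr)&\text{if $C$ is nodal.}
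\end{cases}
\end{equation}
Evaluated at the reduction of $E$, this is the logarithm of the Euler factor at $p$ of $L(1,\sym^mE)$. Our $L$-functions have their centre at $1/2$.

We write $\av{\,\cdot\,}_X$ for the mean over $\Sc(X)$, and $\av{\,\cdot\,}$ for the expectation on $\prod_p\Omega_p$ with the product of the uniform measures. Finally, put
\[
U_m(\theta)=\frac{\sin(m+1)\theta}{\sin\theta},\qquad \dd\mu=\frac2\pi\sin^2\theta\dd\theta .
\]

\subsection{Moments}

Fix $M\geq1$ and put $\bl_p=(\ell_{1,p},\dots,\ell_{M,p})$. For $\bz\in\C^M$, let $|\bz|=\sum_m|z_m|$ and
\begin{equation}\label{eq:M}
L_\bz(E)=\prod_{m=1}^ML(1,\sym^mE)^{z_m},\qquad
\Mc(\bz)=\prod_p\av{e^{\bz\cdot\bl_p}}.
\end{equation}

\begin{thmint}\label{thm:mom}
Let $M,A\geq1$. There is $c>0$ with the following property. For large $X$, there is a subset $\Sc^\flat(X)$ of $\Sc(X)$ whose complement has proportion at most $\exp(-c\log X\log_3X/\log_2X)$, and such that
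\[
\frac1{\#\Sc(X)}\sum_{E\in\Sc^\flat(X)}L_\bz(E)=\Mc(\bz)+O_{M,A}\left(\frac{\Mc(\Re\bz)}{(\log X)^A}\right)
\]
for all $\bz\in\C^M$ with $|\bz|\leq c\log X\log_3X$.
\end{thmint}

\subsection{Extremal values}

Fix a nonzero $\bu\in\R^M$. The large and small values of a single $L(1,\sym^mE)$ correspond to $\bu=\pm\mathbf{e}_m$. Put
\[
h=\sum_{m=1}^Mu_mU_m,\qquad\alpha=\max h>0,\qquad\ell_p=\bu\cdot\bl_p,\qquad\ell_p^*=\max_{\Omega_p}\ell_p,
\]
and
\begin{equation}\label{eq:kappa}
\kappa=e^{\alpha\gamma}\prod_pe^{\ell_p^*}\left(1-\frac1p\right)^\alpha.
\end{equation}
The largest possible value of the Euler product of $L_\bu$ over $p\leq x$ is then asymptotic to $\kappa(\log x)^\alpha$. So $\kappa$ plays the role that $e^\gamma$ plays for $L(1,\chi_d)$. With $\phi(t)=\log\int e^{th}\dd\mu$, define
\begin{equation}\label{eq:D}
I=\int_0^1\frac{\phi(t)}{t^2}\dd t+\int_1^\infty\frac{\phi(t)-\alpha t}{t^2}\dd t,\qquad D=\alpha e^{-1-I/\alpha}.
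\end{equation}
Let $\Phi_X(\tau)$ be the proportion of $E\in\Sc(X)$ with $L_\bu(E)>\kappa\tau^\alpha$. Let $\Phi(\tau)$ be the probability that $\exp(\sum_p\ell_p)>\kappa\tau^\alpha$ in the model.

\begin{thmint}\label{thm:tail}
There is a constant $C=C(\bu)$ such that, uniformly for
\[
C\leq\tau\leq\log_2X+\log_4X-C,
\]
we have
\[
\Phi_X(\tau)=\Phi(\tau)\left\{1+O\left(\frac{e^\tau}{\log X\log_3X}\right)\right\}
\]
and
\[
\Phi(\tau)=\exp\left(-D\,\frac{e^\tau}{\tau}\left\{1+O\left(\frac1\tau\right)\right\}\right).
\]
\end{thmint}

\begin{remint}
For $L(1,\chi_d)$, Granville \& Soundararajan reach the same range for the logarithm of the proportion \cite[Theorem 4]{GS03}. Their unconditional asymptotic formula for the proportion itself stops at $\log_2x-2\log_3x+\log_4x-O(1)$ \cite[Theorem 1]{GS03}.
\end{remint}

\begin{corint}\label{cor:MV}
Let $m\geq1$, and let $\alpha,\kappa,D$ be attached to $\bu=\pm\mathbf{e}_m$. For each real $T$, the proportion of $E\in\Sc(X)$ with
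$L(1,\sym^mE)^{\pm1}>\kappa(\log_2X+T)^\alpha$ is
\[
\exp\left(-\{De^T+o(1)\}\frac{\log X}{\log_2X}\right).
\]
The proportion with $L(1,\sym^mE)^{\pm1}>\kappa(\log_2N_E)^\alpha$ lies between $\exp(-c_2\log X/\log_2X)$ and $\exp(-c_1\log X/\log_2X)$, for some constants $c_2>c_1>0$.
\end{corint}

It is known \cite{RW05,CM04} that $L(1,\sym^2f)$, which governs the Petersson norm of $f$, can be as small as $(1+o(1))\zeta(2)^2e^{-\gamma}/\log_2N$. We keep this constant and add to $\log_2N$ a term that tends to infinity.

\begin{corint}\label{cor:small}
There is an absolute constant $C$ such that, as $Q\to\infty$, at least $Q^{5/6-o(1)}$ newforms $f$ of weight $2$ and squarefree level at most $Q$ satisfy
\[
L(1,\sym^2f)<\frac{\zeta(2)^2e^{-\gamma}}{\log_2Q+\log_4Q-C}.
\]
\end{corint}

\begin{remint}
These results have three limitations. We do not prove the conjecture for the set of all newforms of a given level. The random model suggests that $\log_4$ can be replaced by $\log_3$, and our method does not give this. Lastly, for $\bu=\mathbf{e}_m$ the integrality of the traces of Frobenius forces $\kappa<e^{(m+1)\gamma}$. The large values of Theorem~\ref{thm:tail} are therefore below those found in \cite{CM04} for general newforms.
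\end{remint}

\subsection{Hecke eigenvalues}\label{sec:heckeintro}

A \emph{local function} at $p$ consists of a function $g$ of bounded variation on $[0,\pi]$ and two numbers $g^+,g^-$. We view it as a function on $\Omega_p$. Its value is $g(\theta)$ at a smooth cubic of angle $\theta$, and $g^\pm$ at a nodal cubic with $\lambda=\pm p^{-1/2}$. We put
\[
\|g\|=\max\bigl(\sup|g|,|g^+|,|g^-|\bigr)+\operatorname{Var}(g),
\]
where $\operatorname{Var}$ is the total variation. This norm is submultiplicative.

\begin{thmint}\label{thm:ind}
Let $B\geq2$ and $w=\frac1{20}\log X$. Let $\Pc$ be a set of primes in $(w,(\log X)^B]$ such that
\[
\sum_{p\in\Pc}\log p\leq\frac1{20}\log X\log_3X.
\]
Let $g_p$ be a local function for each $p\in\Pc$. Let $F$ be any complex function of the isomorphism classes of the reductions at the primes $p\leq w$. Then, for large $X$,
\begin{multline*}
\Av{F\prod_{p\in\Pc}g_p}_X=\av F\prod_{p\in\Pc}\av{g_p}\\
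+O_B\left(\av{|F|}\prod_{p\in\Pc}\|g_p\|\cdot\exp\left(-\frac{\log X}{(\log_2X)^{4/5}}\right)\right).
\end{multline*}
\end{thmint}

The modulus $\prod_{p\in\Pc}p$ may exceed every power of $X$. Almost all residue classes to such a modulus contain no curve of $\Sc(X)$.

\begin{corint}\label{cor:presc}
For each $p\leq w$, prescribe the isomorphism class of an element of $\Omega_p$. For each $p$ with $w<p\leq\frac1{25}\log X\log_3X$, prescribe good reduction with angle in an interval $I_p\subset[0,\pi]$ of length at least $1/\log_2X$. The proportion of curves in $\Sc(X)$ that satisfy all these conditions is asymptotic to the product of their probabilities.

In particular, for some $c>0$, infinitely many newforms $f$ of weight $2$ and squarefree level $N$ satisfy $\lambda_f(p)>0$ for all $p\leq c\log N\log_3N$.
\end{corint}

The proof of Theorem~\ref{thm:ind} uses the $q$-analogue of van der Corput's method of Heath-Brown \cite{HB78} and Graham \& Ringrose \cite{GR90}, in the guise of the box inequality \cite{BNS92,Go01}. Wu \& Xi \cite{WX21} developed this method for trace functions. Gowers norms of trace functions were bounded by Fouvry, Kowalski \& Michel \cite{FKM13}, and Lemmas~\ref{lem:del} and~\ref{lem:gow} below follow their approach. Here we need an unbounded number of differencing steps, arbitrary functions of the angle, and an error term that stays small after conditioning at the small primes. The plan of combining such an estimate with a zero density theorem is that of \cite{GS03}.

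\subsection{Simultaneous extremal values}

Royer \& Wu \cite{RW07} showed, under the Grand Riemann Hypothesis, that $L(1,\sym^2f)$ and $L(1,\sym^4f)$ are maximal together and are not minimal together. Outside a thin set, one can list all the exponents that occur together. Let $\mathcal K_M\subset\R^M$ be the convex hull of the curve $\theta\mapsto(U_1(\theta),\dots,U_M(\theta))$.

\begin{propint}\label{prop:sim}
Let $\Sc^\flat(X)$ be the set constructed in the proof of Theorem~\ref{thm:mom}. As $X\to\infty$, the set of vectors
\[
\left(\frac{\log L(1,\sym^mE)}{\log_3X}\right)_{1\leq m\leq M}\qquad(E\in\Sc^\flat(X))
\]
converges to $\mathcal K_M$ for the Hausdorff distance.
\end{propint}

For instance, the possible exponents $(x,y)$ for $\sym^2$ and $\sym^4$ are exactly those with $x^2-x-1\leq y\leq x+2$.

\subsection{Notation}

The letter $p$ denotes a prime, and $X$ is always large. Implied constants may depend on $M$, $A$, $B$ and $\bu$. We use the abbreviation
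\begin{equation}\label{eq:Lambda}
\Lambda=\frac{\log X(\log_3X)^2}{\log_2X}.
\end{equation}
A factor $e^{O(\Lambda)}$ is negligible against the saving in Theorem~\ref{thm:ind}. Section~\ref{sec:index} contains an index of notation.

\section{Tools}

\subsection{The family}

Fix $(a_1,a_2,a_3)$ in \eqref{eq:W}. Then $c_4+48a$ is constant, and $c_6+864b$ is an affine function of $a$. For $p\geq5$, the map $(a,b)\mapsto(c_4,c_6)$ is therefore a permutation of $\F_p^2$. The reduction of \eqref{eq:W} is isomorphic to $y^2=x^3-27c_4x-54c_6$, and it is cuspidal only when $c_4=c_6=0$. In the same way, $(c_4,c_6)$ is uniformly distributed on $\F_p^2\setminus\{0\}$ in the model $\Omega_p$.

\begin{lem}\label{lem:law}
Let $W$ be a squarefree multiple of $6$. Choose $(a_1,a_2,a_3)$ uniformly among its twelve values and $(a,b)$ uniformly modulo $W$. The isomorphism classes of the reductions of \eqref{eq:W} at the primes $p\mid W$ are then distributed as those of independent uniform Weierstrass equations over the fields $\F_p$.
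\end{lem}

\begin{proof}
Take a Weierstrass equation whose five coefficients are Haar distributed in $\widehat\Z$. The substitution $x\mapsto x+r$, $y\mapsto y+sx+t$ replaces $(a_1,a_2,a_3)$ by
\[
(a_1+2s,\ a_2-sa_1-s^2+3r,\ a_3+ra_1+2t).
\]
There is a unique $(r,s,t)\in\widehat\Z^3$ for which this is one of our twelve triples, and the resulting triple is uniform. Each of the last two coefficients is translated by a function of the preceding ones. These two therefore remain uniform and independent of the triple. The substitution does not change the isomorphism classes of the reductions.
\end{proof}

\begin{lem}\label{lem:cond}
For every $\varepsilon>0$, at most $O_\varepsilon(X^{2+\varepsilon})$ curves of $\Sc(X)$ have a given conductor.
\end{lem}

\begin{proof}
There are $O_\varepsilon(X^\varepsilon)$ integers $\Delta\ll X^6$ with a given radical. Given $\Delta$, $a$ and $(a_1,a_2,a_3)$, there are at most two values of $b$.
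\end{proof}

\subsection{Sums of products}

Let $p\geq5$ and $c_4\in\F_p^\times$. Put $\Sigma=\{t\in\overline\F_p:t^2=c_4^3\}$. For $t\in\F_p\setminus\Sigma$, let $\theta(t)$ be the angle of $y^2=x^3-27c_4x-54t$.

\begin{lem}\label{lem:del}
Let $s_1,\dots,s_n\in\F_p$ be such that the sets $\Sigma-s_i$ are pairwise disjoint. Let $\nu_1,\dots,\nu_n$ be nonnegative integers, not all zero. Then
\[
\Bigl|\sum_t\prod_{i=1}^nU_{\nu_i}(\theta(t+s_i))\Bigr|\leq2n\sqrt p\prod_{i=1}^n(\nu_i+1),
\]
where $t$ runs over the elements of $\F_p$ outside the sets $\Sigma-s_i$.
\end{lem}

\begin{proof}
Let $\mathcal F$ be the first cohomology sheaf of the family on $\mathbb A^1\setminus\Sigma$, normalised to have weight $0$. It has rank $2$, and it is tame because $p\geq5$. The two fibres above $\Sigma$ are nodal, so the local monodromy there is unipotent and nontrivial. The $j$-invariant is not constant, so the geometric monodromy group is $\mathrm{SL}_2$ \cite[3.5.5]{De80}. Thus, for $\nu\geq1$, the sheaf $\sym^\nu\mathcal F$ is geometrically irreducible and is ramified at both points of $\Sigma$.

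Let $\mathcal G_i$ be the translate of $\sym^{\nu_i}\mathcal F$ by $s_i$. We may suppose that $\nu_1\geq1$. Put $\mathcal G'=\bigotimes_{i\geq2}\mathcal G_i$. A nonzero geometric morphism from $\mathcal G'$ to the dual of $\mathcal G_1$ would be surjective. This is impossible, since $\mathcal G'$ is unramified on $\Sigma-s_1$ and $\mathcal G_1$ is ramified there.

Hence $H^2_c$ vanishes for $\mathcal G_1\otimes\mathcal G'$ on the affine line deprived of the $2n$ singular points. So does $H^0_c$. The Euler--Poincar\'e formula for tame sheaves gives $\dim H^1_c=(2n-1)\prod_i(\nu_i+1)$. The lemma follows from the trace formula and Deligne's theorem \cite[3.3.1]{De80}.
\end{proof}

Take $n=1$. Since $2\cos\nu\theta=U_\nu-U_{\nu-2}$, the Erd\H os--Tur\'an inequality shows that the angles $\theta(t)$ have discrepancy $O(p^{-1/4})$ with respect to $\mu$ (compare \cite{Ni91}). By partial summation, every $g$ of bounded variation satisfies
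\begin{equation}\label{eq:ST1}
\frac1p\sum_{t\notin\Sigma}g(\theta(t))=\int g\dd\mu+O(\|g\|p^{-1/4}).
\end{equation}
The nodal cubics and those with $c_4=0$ have probability $O(1/p)$. Averaging over $c_4$, we get for every local function
\begin{equation}\label{eq:ST2}
\av g=\int g\dd\mu+O(\|g\|p^{-1/4}).
\end{equation}
By \eqref{eq:ell}, we have $\ell_{m,p}=U_m(\theta)/p+O(p^{-2})$ on smooth cubics and $\ell_{m,p}\ll p^{-3/2}$ on nodal ones. With Lemma~\ref{lem:del}, this gives the second of the bounds
\begin{equation}\label{eq:ellb}
\|\ell_{m,p}\|\ll p^{-1},\qquad\av{\ell_{m,p}}\ll p^{-3/2}.
\end{equation}
The first is immediate. It follows that $\sum_p\ell_{m,p}$ converges almost surely and that the product $\Mc(\bz)$ converges.

\subsection{Gowers norms}

For $k\geq1$ and $G\colon\Z/q\Z\to\C$, the Gowers norm is defined by
\[
\|G\|_{U^k}^{2^k}=\frac1{q^{k+1}}\sum_{x\bmod q}\ \sum_{\mathbf h\in(\Z/q\Z)^k}\ \prod_{\omega\in\{0,1\}^k}G_\omega(x+\omega\cdot\mathbf h).
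\]
Here $G_\omega$ is $G$ or $\overline G$ according as $\omega$ has an even or odd number of ones. This norm is invariant under invertible affine changes of variable. It is multiplicative with respect to the Chinese remainder theorem.

\begin{lem}\label{lem:box}
For $0\leq i\leq k$, let $G_i\colon\Z\to\C$ have period $q_i$ and satisfy $|G_i|\leq1$. Suppose that $q_0$ is coprime to $q_1\cdots q_k$. If $t$ runs over $T$ consecutive integers, then
\[
\Bigl|\frac1T\sum_tG_0(t)\cdots G_k(t)\Bigr|\leq\|G_0\|_{U^k}+\frac{2q_0(q_1+\dots+q_k)}T,
\]
where the norm is taken on $\Z/q_0\Z$.
\end{lem}

\begin{proof}
Replace $t$ by $t+q_1h_1+\dots+q_kh_k$ and average over $0\leq h_i<q_0$. This changes the mean by at most the last term.

Now fix $t$. For $i\geq1$, the factor $G_i(t+\sum_jq_jh_j)$ does not depend on $h_i$. Apply the Cauchy--Schwarz inequality $k$ times. The $i$th application removes the factors $G_i$ and replaces $h_i$ by two variables $h_i^{(0)},h_i^{(1)}$. The $2^k$th power of the modulus of the mean over $\mathbf h$ is thus at most the mean of
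\[
\prod_{\omega\in\{0,1\}^k}(G_0)_\omega\Bigl(t+\sum_iq_ih_i^{(\omega_i)}\Bigr).
\]
The numbers $q_ih_i^{(0)}$ and $q_ih_i^{(1)}$ are independent and uniform modulo $q_0$. This last mean therefore equals $\|G_0\|_{U^k}^{2^k}$.
\end{proof}

\begin{lem}\label{lem:gow}
Let $p$ be large, $c_4\in\F_p^\times$ and $2^k\leq(\log p)^{1/10}$. Let $g$ be a local function with $\|g\|\leq1$ and $\av g=0$. Let $G(t)$ be its value at $y^2=x^3-27c_4x-54t$. Then
\[
\|G\|_{U^k}\leq\exp\bigl(-(\log p)^{1/4}\bigr).
\]
\end{lem}

\begin{proof}
Put $d=\lceil\exp\sqrt{\log p}\,\rceil$. Let $\tilde g$ be the Fej\'er mean of order $d$ of the even $2\pi$-periodic extension of $g$. Then $|\tilde g|\leq1$, $\operatorname{Var}(\tilde g)\leq1$ and
\[
\int_0^\pi|g-\tilde g|\dd\theta\ll\frac{\log d}d\ll d^{-1/2}.
\]
Write $\tilde g=\sum_{\nu\leq d}\beta_\nu U_\nu$. The $U_\nu$ are orthonormal for $\mu$, so $|\beta_\nu|\leq1$. By \eqref{eq:ST2} and the assumption $\av g=0$, we have $\beta_0\ll d^{-1/2}$.

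Let $\tilde G(t)=\tilde g(\theta(t))$ for $t\notin\Sigma$, and $\tilde G(t)=0$ on $\Sigma$. By \eqref{eq:ST1} applied to $|g-\tilde g|$, the mean of $|G-\tilde G|$ is $O(d^{-1/2})$. Both functions are bounded by $1$. Replacing the $2^k$ factors one at a time, we find
\[
\|G\|_{U^k}^{2^k}=\|\tilde G\|_{U^k}^{2^k}+O(2^kd^{-1/2}).
\]

The set $\Sigma-\Sigma$ has three elements. So the sets $\Sigma-\omega\cdot\mathbf h$ are pairwise disjoint, except for a proportion at most $3\cdot4^k/p$ of the $\mathbf h\in\F_p^k$. When they are disjoint, expand each factor $\tilde G$ in terms of the $U_\nu$ and average over $x$. The term in which all indices vanish contributes at most $|\beta_0|$. By Lemma~\ref{lem:del}, the other terms contribute in total at most
\[
2^{k+1}(d+1)^{2^{k+1}}p^{-1/2}\leq p^{-1/3}.
\]
Hence $\|G\|_{U^k}^{2^k}\ll2^kd^{-1/2}$. This gives $\|G\|_{U^k}\leq\exp(-\frac13(\log p)^{2/5})$, which suffices.
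\end{proof}

\subsection{Short Euler products}

We use two results on automorphic $L$-functions.

A semistable curve over $\Q$ has no complex multiplication. By Newton \& Thorne \cite{NT21}, $L(s,\sym^mE)$ is therefore the $L$-function of a cuspidal automorphic representation of $\mathrm{GL}_{m+1}$ over $\Q$. Its conductor is $N_E^m$, and its gamma factor depends only on $m$.

The second result is a case of the zero density theorem of Brumley, Thorner \& Zaman \cite{BTZ22}. Consider the unitary cuspidal representations of $\mathrm{GL}_n$ over $\Q$, with central character trivial on the positive reals, whose local parameters have modulus at most $1$ and whose analytic conductor is at most $Q$. For $1/2\leq\sigma\leq1$ and $T\geq1$, their $L$-functions have in total $O_n((QT)^{c(n)(1-\sigma)})$ zeros with $\Re s\geq\sigma$ and $|\Im s|\leq T$.

\begin{lem}\label{lem:short}
Given $M$ and $A$, there is $B\geq2A+4$ with the following property. Put $Z=(\log X)^B$. For all but $O(X^3)$ curves $E\in\Sc(X)$, and for all $m\leq M$,
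\[
\log L(1,\sym^mE)=\sum_{p\leq Z}\ell_{m,p}(E)+O\bigl((\log X)^{-A-2}\bigr).
\]
\end{lem}

\begin{proof}
Let $\delta\in(0,1/4)$ be small enough in terms of $M$. Then only $O(X^{1/2})$ of the representations $\sym^mE$ have a zero with $\Re s\geq1-2\delta$ and $|\Im s|\leq X$. The representation determines $N_E$. By Lemma~\ref{lem:cond}, these representations come from $O(X^3)$ curves.

For the other curves, the convexity bound and the Borel--Carath\'eodory theorem give $\log L(s,\sym^mE)\ll\log X$ for $\Re s\geq1-\delta$ and $|\Im s|\leq X/2$. By Perron's formula, $\log L(1,\sym^mE)$ equals the sum of its Dirichlet series over the prime powers up to $Z$, with an error $O(Z^{-\delta}(\log X)^2)$. Adding the remaining powers of the primes $p\leq Z$ costs $O(Z^{-1/2})$. It remains to take $B$ large.
\end{proof}

\section{Hecke eigenvalues}

\subsection{Proof of Theorem~\ref{thm:ind}}

Let $W=\prod_{p\leq w}p$, so that $W\leq X^{1/18}$. Fix a triple $(a_1,a_2,a_3)$ and a class $(a,b)\bmod W$ for which no reduction at a prime $p\leq w$ is cuspidal. We call \emph{cell} the set of pairs $(a,b)$ in this class with $|a|\leq X^2$ and $|b|\leq X^3$. A cell has $4X^5W^{-2}(1+O(W/X^2))$ elements, and $F$ is constant on it. By Lemma~\ref{lem:law}, the mean of $F$ over the cells is $\av F$. The same holds for $|F|$. There are at most $12W^2$ cells, so
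\begin{equation}\label{eq:sup}
\sup|F|\leq12W^2\av{|F|}.
\end{equation}

Let $\epsilon(a,b)=1$ if no prime $p>w$ divides both $c_4$ and $c_6$, and $\epsilon(a,b)=0$ otherwise. The elements of the cells with $\epsilon=1$ make up $\Sc(X)$, together with $O(1)$ equations for which $\Delta=0$ and $c_4=1$. The latter are negligible by \eqref{eq:sup}.

For $p\in\Pc$, we regard a local function as a function of $(a,b)\in\F_p^2$ by giving it the value $0$ on the cuspidal class. Put $\varrho=\prod_{p>w}(1-p^{-2})$. We shall prove the following estimate. Let $n$ divide $\prod_{p\in\Pc}p$, and suppose that $\|g_p\|\leq1$ and $\av{g_p}=0$ for $p\mid n$. Then the mean $S(n)$ of $\epsilon\prod_{p\mid n}g_p$ over any cell satisfies
\begin{equation}\label{eq:Sn}
S(n)=\varrho\,\un_{n=1}+O\left(\exp\left(-\frac{\log X}{10B(\log_2X)^{3/4}}\right)\right).
\end{equation}

This implies the theorem. Indeed, write a general $g_p$ as $\av{g_p}+(g_p-\av{g_p})$, where the second term has norm at most $2\|g_p\|$, and expand the product. The total error is that of \eqref{eq:Sn} multiplied by $3^{\#\Pc}\prod_p\|g_p\|$, and $3^{\#\Pc}=e^{O(\Lambda)}$. We then multiply by $F$, sum over the cells, and divide by the same formula for $F=1$ and $\Pc=\emptyset$.

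\smallskip
\emph{The case $n\leq X^{1/4}$.} Since $g_p$ vanishes on the cuspidal class, we may replace $\epsilon$ by the sum of the M\"obius function over the common divisors $d$ of $c_4$ and $c_6$ that are coprime to $nW$. Summed over the cell, the terms with $d>X^{1/2}$ contribute
\[
\ll\sum_{X^{1/2}<d\ll X^3}\left(\frac{X^2}d+1\right)\left(\frac{X^3}d+1\right)\ll X^{9/2}.
\]
For $d\leq X^{1/2}$, the function $\un_{d\mid(c_4,c_6)}\prod_{p\mid n}g_p$ is periodic modulo $nd$, with mean $d^{-2}\un_{n=1}$. Its mean over the cell differs from this by $O(ndW/X^2)$. Altogether $S(n)=\varrho\,\un_{n=1}+O(X^{-1/3})$.

\smallskip
\emph{The case $n>X^{1/4}$.} The prime factors of $n$ are at most $(\log X)^B$, so $n$ has a divisor $q$ with $X^{1/5}<q\leq X^{1/4}$. Put $k=\lfloor\frac1{20}\log_3X\rfloor+2$. Grouping the remaining primes greedily into products that just exceed $X$, we may write
\[
n=q\,q_2\cdots q_k,\qquad1\leq q_i\leq X^2.
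\]
Note that $2^k\leq(\log p)^{1/10}$ for every $p>w$.

At most one value of $a$ has $c_4=0$, and it contributes $O(W/X^2)$ to $S(n)$. Fix any other value of $a$. Let $q_0=q/(q,c_4)$, and let $q_1\ll X^2$ be the product of the primes $p>w$ that divide $c_4$. Write $b=b_0+Wt$, where $t$ runs over $T\asymp X^3/W$ consecutive integers. Define functions of $t$ by
\[
G_0=\prod_{p\mid q_0}g_p,\qquad G_1=\epsilon\prod_{p\mid(q,c_4)}g_p,\qquad G_i=\prod_{p\mid q_i}g_p\quad(2\leq i\leq k).
\]
Then $G_i$ has period $q_i$ and is bounded by $1$, and $q_0$ is coprime to $q_1\cdots q_k$. In particular, the whole semistability condition is carried by the single periodic factor $G_1$.

For $p\mid q_0$ we have $p\nmid c_4$, and $t\mapsto c_6$ is an affine bijection of $\F_p$. Put $\delta_p=\exp(-(\log p)^{1/4})$. Lemmas~\ref{lem:box} and~\ref{lem:gow} give
\[
\Bigl|\frac1T\sum_tG_0(t)\cdots G_k(t)\Bigr|\leq\prod_{\substack{p\mid q\\p\nmid c_4}}\delta_p+O(X^{-1/2}).
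\]
The product on the right is a function of $a$ modulo $q$, bounded by $1$. Averaging over $a$, we get
\[
|S(n)|\leq\prod_{p\mid q}\left(\delta_p+\frac1p\right)+O(X^{-1/2}).
\]
Each factor is at most $\exp(-\frac12(\log_2X)^{1/4})$, and there are at least $\log X/(5B\log_2X)$ factors. This proves \eqref{eq:Sn}. \qed

\subsection{Proof of Corollary~\ref{cor:presc}}

Apply Theorem~\ref{thm:ind} with $B=2$, taking for $F$ and the $g_p$ the indicator functions of the conditions. Then $\|g_p\|\leq3$, and $\av{g_p}\gg(\log_2X)^{-3}$ by \eqref{eq:ST2}. Hence $\prod_p\|g_p\|/\av{g_p}=e^{O(\Lambda)}$, and the error term is negligible.

For the last assertion, prescribe for $p\leq w$ an elliptic curve with exactly $p$ points, which exists by Deuring's theorem \cite{D41}. For the other primes take $I_p=[0,\pi/3]$. The conductors of the resulting curves exceed $w$ and are $O(X^6)$. \qed

\section{Moments}

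\subsection{Proof of Theorem~\ref{thm:mom}}

Take $B$ and $Z$ from Lemma~\ref{lem:short}. Put
\[
y=\frac1{50}\log X\log_3X,\qquad R=c\log X\log_3X,
\]
and let $J$ be the largest even integer not exceeding $\log X\log_3X/(40B\log_2X)$. Thus $J\asymp y/\log y$ and $J\leq y/\log y$. For $|\bz|\leq R$, define
\[
H=\prod_{p\leq y}e^{\bz\cdot\bl_p},\qquad T_m=\sum_{y<p\leq Z}\ell_{m,p},\qquad T=\sum_{m=1}^Mz_mT_m.
\]
We shall keep $H$ as it is and replace $e^T$ by its Taylor polynomial $P(T)=\sum_{j\leq J}T^j/j!$.

\smallskip
\emph{The model.} By \eqref{eq:ellb} and Hoeffding's inequality, for $j\geq J$ we have
\begin{equation}\label{eq:hoef}
\av{|T_m|^j}^{1/j}\leq\frac{C_1}{\log y}\sqrt{\frac jJ},
\end{equation}
where $C_1$ depends only on $M$. Put $\eta=e^3C_1/\log y$, and take $c$ so small that $R\eta\leq J/20$. Then $\av{|T|^j}\leq(j/20)^j$ for $j\geq J$. As $H$ and $T$ are independent, we deduce that
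\begin{equation}\label{eq:modelP}
\av{HP(T)}=\av{He^T}+O\bigl(\av{|H|}e^{-J}\bigr).
\end{equation}
By \eqref{eq:ellb}, we have $\av{e^{\bz\cdot\bl_p}}=1+O(Rp^{-3/2}+R^2p^{-2})$ for $p>Z$. Jensen's inequality gives $\av{|e^{\bz\cdot\bl_p}|}\geq\exp(-O(Rp^{-3/2}))$ for $p>y$. Hence
\begin{equation}\label{eq:modelM}
\av{He^T}=\Mc(\bz)\bigl\{1+O((\log X)^{-A})\bigr\},\qquad\av{|H|}\leq e^{J/10}\Mc(\Re\bz).
\end{equation}

\smallskip
\emph{Comparison of polynomials.} Let $j\leq J$. Expand $HT_{m_1}\cdots T_{m_j}$ into a sum over $j$-tuples of primes in $(y,Z]$. Each term involves the primes up to $y$ and at most $J$ others. By the choice of $y$ and $J$, Theorem~\ref{thm:ind} applies to it, with $F=\prod_{p\leq w}e^{\bz\cdot\bl_p}$.

We must bound the norms. Since $\sum_{w<p\leq y}1/p\ll\log_4X/\log_2X$, we have
\begin{equation}\label{eq:norms}
\prod_{w<p\leq y}\|e^{\pm\bz\cdot\bl_p}\|\leq e^{O(\Lambda)},\qquad\av{|F|}\leq e^{O(\Lambda)}\av{|H|}.
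\end{equation}
Also $\sum_{y<p\leq Z}\|\ell_{m,p}\|\ll1$, so the sum over the $j$-tuples costs a factor $e^{O(J)}$. We obtain
\begin{multline}\label{eq:poly}
\av{HT_{m_1}\cdots T_{m_j}}_X=\av H\av{T_{m_1}\cdots T_{m_j}}\\
+O\left(\av{|H|}\exp\left(-\frac{\log X}{(\log_2X)^{5/6}}\right)\right).
\end{multline}
Replacing $\bz$ by $\Re\bz$ gives the same formula for $|H|$.

Both $\eta^{-J}$ and $\sum_{j\leq J}R^j/j!$ are at most $\exp(O(J\log_3X))=e^{O(\Lambda)}$. So \eqref{eq:hoef} and \eqref{eq:poly} imply
\begin{align}
\av{|H|(T_m/\eta)^J}_X&\ll\av{|H|}e^{-3J},\label{eq:high}\\
\av{HP(T)}_X&=\av{HP(T)}+O\bigl(\av{|H|}e^{-J}\bigr).\label{eq:famP}
\end{align}

\smallskip
\emph{The exceptional set.} Let $\xi=\max_m|T_m|/\eta$, so that $|T|\leq J\xi/20$. Define $\Sc^\flat(X)$ as the set of curves with $\xi\leq1$ that satisfy the conclusion of Lemma~\ref{lem:short}. This set does not depend on $\bz$. By \eqref{eq:high} with $\bz=0$, its complement has proportion $O(e^{-3J}+X^{-2})$. This is the bound claimed, once $c$ is small enough.

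If $\xi\leq1$, then $e^T-P(T)\ll e^{-J}$. If $\xi>1$, then $|P(T)|\leq\xi^Je^{J/20}$. In both cases
\[
\bigl|e^T\un_{\xi\leq1}-P(T)\bigr|\ll e^{-J}+e^J\sum_{m=1}^M(T_m/\eta)^J.
\]
Together with \eqref{eq:high}, \eqref{eq:famP} and \eqref{eq:modelP}, this gives
\[
\av{He^T\un_{\xi\leq1}}_X=\av{He^T}+O\bigl(\av{|H|}e^{-J}\bigr).
\]
When $\xi\leq1$, we have $|He^T|\leq X^{1/8}\av{|H|}$ by \eqref{eq:sup} and \eqref{eq:norms}. Removing the $O(X^3)$ exceptions of Lemma~\ref{lem:short} therefore changes the left-hand side by $O(\av{|H|}/X)$. By \eqref{eq:modelM}, we arrive at
\begin{equation}\label{eq:almost}
\frac1{\#\Sc(X)}\sum_{E\in\Sc^\flat(X)}He^T=\Mc(\bz)+O\left(\frac{\Mc(\Re\bz)}{(\log X)^A}\right).
\end{equation}

On $\Sc^\flat(X)$, Lemma~\ref{lem:short} gives $L_\bz(E)=He^T\{1+O((\log X)^{-A})\}$. We bound the contribution of this last error by applying \eqref{eq:almost} to $\Re\bz$. The theorem follows. \qed

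\smallskip
We record that, for $E\in\Sc^\flat(X)$ and $m\leq M$,
\begin{equation}\label{eq:flat}
\log L(1,\sym^mE)=\sum_{p\leq y}\ell_{m,p}(E)+O\left(\frac1{\log_2X}\right)\ll\log_3X.
\end{equation}

\section{Extremal values}

\subsection{Asymptotic of the moments}

In the model, put
\[
V=\sum_p\ell_p-\log\kappa,\qquad K(r)=\log\av{e^{rV}}.
\]
The next computation follows the pattern of \cite{GS03,La10}.

\begin{lem}\label{lem:K}
The product \eqref{eq:kappa} converges. As $r\to+\infty$,
\[
K(r)=\alpha r\log_2r+I\frac r{\log r}+O\left(\frac r{(\log r)^2}\right).
\]
\end{lem}

\begin{proof}
An interval of length $\delta$ in $[0,\pi]$ has $\mu$-measure $\gg\delta^3$. By \eqref{eq:ST2}, some smooth cubic has its angle within $O(p^{-1/12})$ of a point where $h=\alpha$. Hence $\ell_p^*=\alpha/p+O(p^{-13/12})$, and \eqref{eq:kappa} converges. The prime number theorem gives
\[
\sum_{p\leq r}\ell_p^*=\log\kappa+\alpha\log_2r+O\bigl((\log r)^{-2}\bigr).
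\]
Up to an error $O(r/(\log r)^2)$, the difference $K(r)-\alpha r\log_2r$ is therefore
\[
\sum_{p\leq r}\log\av{e^{r(\ell_p-\ell_p^*)}}+\sum_{p>r}\log\av{e^{r\ell_p}}.
\]

Since $\#\Omega_p\leq p^5$, each term of the first sum lies in $[-5\log p,0]$. The primes $p\leq r/(\log r)^2$ thus contribute $O(r/(\log r)^2)$. For $p>r(\log r)^2$, the terms are $O(r^2p^{-2}+rp^{-3/2})$ by \eqref{eq:ellb}, and their sum is smaller still.

For the remaining primes, put $t=r/p\leq(\log r)^2$. On smooth cubics, $r\ell_p=th(\theta)+O(t/p)$. The function $e^{t(h-\alpha)}$ has norm $O(1+t)$, and its $\mu$-integral is $\gg(1+t)^{-3}$. By \eqref{eq:ST2}, the term of index $p$ is
\[
\tilde\phi(t)+O(r^{-1/20}),\qquad\text{where }\tilde\phi(t)=\phi(t)-\alpha t\un_{t\geq1}.
\]
We have $\tilde\phi(t)\ll t^2$ for $t<1$, and $\tilde\phi(t)\ll\log(2t)$ for $t\geq1$. By the prime number theorem and partial summation, the sum of these terms is
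\[
\frac r{\log r}\int_0^\infty\frac{\tilde\phi(t)}{t^2}\dd t+O\left(\frac r{(\log r)^2}\right).\qedhere
\]
\end{proof}

Let $\av{\,\cdot\,}_r$ denote expectation for the model weighted by $e^{rV-K(r)}$. Under this measure, the $\ell_p$ are still independent and $V$ has mean $K'(r)$. Let $\sigma^2$ be its variance.

\begin{lem}\label{lem:LLT}
As $r\to+\infty$, we have $1/(r\log r)\ll\sigma^2\ll(\log r)/r$. Under the weighted measure, $V-K'(r)$ has the density
\[
\frac1{\sigma\sqrt{2\pi}}\bigl(e^{-x^2/(2\sigma^2)}+o(1)\bigr),
\]
uniformly for $x\in\R$.
\end{lem}

\begin{proof}
Let $Y_p=\ell_p-\av{\ell_p}_r$. For $p\leq r$, the event $r(\ell_p^*-\ell_p)>x$ has weighted probability at most $p^5e^{-x}$. So $\av{|Y_p|^j}_r\ll((\log r)/r)^j$ for $j=2,3$. For $p>r$, we have $Y_p\ll1/p$. Hence
\[
\sigma^2\ll\frac{\log r}r,\qquad\sum_p\av{|Y_p|^3}_r\ll\frac{(\log r)^2}{r^2}.
\]
For $p>r$, the weighted and uniform measures on $\Omega_p$ are within constant factors of each other. By \eqref{eq:ST2} and $\int h^2\dd\mu>0$, we get $\av{Y_p^2}_r\gg p^{-2}$. This gives the lower bound for $\sigma^2$.

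Let $\varphi(t)=\prod_p\av{e^{itY_p}}_r$ and $u=\max(r,|t|)$. If $p$ exceeds a large enough multiple of $u$, the factor of index $p$ has modulus at most $1-c't^2/p^2$ with $c'>0$. Thus, for some $c''>0$,
\[
|\varphi(t)|\leq\exp\left(-\frac{c''t^2}{u\log u}\right).
\]
The integral of $|\varphi|$ over $|t|>r^{3/5}$ is therefore $o(1)$. For $|t|\leq r^{3/5}$, Taylor's formula and the bound for the third moments give
\[
\varphi(t)=e^{-\sigma^2t^2/2}\bigl(1+O(r^{-1/6})\bigr).
\]
Since $\sigma r^{3/5}\to\infty$, the lemma follows by Fourier inversion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tail}}

Put $v=\alpha\log\tau$ and $\Psi(r)=K(r)-rv$. The function $\Psi$ is convex. For $s\asymp1$, Lemma~\ref{lem:K} gives
\[
\Psi(se^\tau)=\frac{e^\tau}\tau\left\{s(\alpha\log s+I)+O\left(\frac1\tau\right)\right\}.
\]
The function $s(\alpha\log s+I)$ has its strict minimum $-D$ at $s=D/\alpha$. For large $\tau$, the function $\Psi$ therefore attains its minimum at a point $r\asymp e^\tau$. At this point,
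\[
K'(r)=v,\qquad\Psi(r)=-D\frac{e^\tau}\tau\left\{1+O\left(\frac1\tau\right)\right\}.
\]

Let $\nu_0$ be the law of $V$ for the weighted measure, and put $\psi(x)=e^{-r(x-v)}\un_{x>v}$. Since $r\sigma\to\infty$ with $\tau$, Lemma~\ref{lem:LLT} gives
\begin{equation}\label{eq:Phi}
\Phi(\tau)=e^{\Psi(r)}\int\psi\dd\nu_0\asymp\frac{e^{\Psi(r)}}{r\sigma}.
\end{equation}
As $\log(r\sigma)\ll\tau$, this proves the formula for $\Phi(\tau)$.

We turn to the family. Apply Theorem~\ref{thm:mom} with $A=4$, and put $R'=c\log X\log_3X/(2|\bu|)$. If $C$ is large enough, then $r\leq R'$. For $E\in\Sc^\flat(X)$, let $V(E)=\log(L_\bu(E)/\kappa)$. Let $\nu$ be the probability measure that gives to each point $V(E)$ a mass proportional to $e^{rV(E)}$. Taking $\bz=(r+it)\bu$ in Theorem~\ref{thm:mom}, we obtain
\begin{align*}
\frac1{\#\Sc(X)}\sum_{E\in\Sc^\flat(X)}e^{rV(E)}&=e^{K(r)}\bigl\{1+O((\log X)^{-4})\bigr\},\\
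\widehat\nu(t)-\widehat\nu_0(t)&\ll(\log X)^{-4}\qquad(|t|\leq R').
\end{align*}
Both measures have first absolute moment $O(\log_3X)$, by \eqref{eq:flat} and Lemma~\ref{lem:LLT}. So we also have $\widehat\nu(t)-\widehat\nu_0(t)\ll|t|\log_3X$.

The density of $\nu_0$ is $O(1/\sigma)$. By Esseen's inequality \cite[XVI.3]{Fe71}, the distribution functions of $\nu$ and $\nu_0$ differ everywhere by
\[
\ll\frac1{\sigma R'}+\int_{-R'}^{R'}\frac{|\widehat\nu(t)-\widehat\nu_0(t)|}{|t|}\dd t\ll\frac1{\sigma R'}.
\]
The function $\psi$ has total variation $2$. By \eqref{eq:Phi}, the contribution of $\Sc^\flat(X)$ to $\Phi_X(\tau)$ is thus
\[
e^{\Psi(r)}\left\{\int\psi\dd\nu_0+O\left(\frac1{\sigma R'}\right)\right\}=\Phi(\tau)\left\{1+O\left(\frac r{R'}\right)\right\}.
\]

Finally, in our range of $\tau$ we have
\[
\Phi(\tau)\geq\exp\left(-3De^{-C}\frac{\log X\log_3X}{\log_2X}\right).
\]
If $C$ is large enough, the proportion of curves outside $\Sc^\flat(X)$ is then $O(\Phi(\tau)/R')$. \qed

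\subsection{Proof of Corollary~\ref{cor:MV}}

The first assertion is Theorem~\ref{thm:tail} with $\tau=\log_2X+T$. By Lemma~\ref{lem:cond}, only $O(X^4)$ curves of $\Sc(X)$ have $N_E\leq X$. The others satisfy $\log_2X\leq\log_2N_E\leq\log_2X+2$. The second assertion follows from the first with $T=0$ and $T=2$. \qed

\subsection{Proof of Corollary~\ref{cor:small}}

Take $\bu=-\mathbf{e}_2$. Then $h=1-4\cos^2\theta$ and $\alpha=1$. On smooth cubics,
\[
e^{\ell_p}=\left(1-\frac1p\right)\left(1-\frac{2\cos2\theta}p+\frac1{p^2}\right)\leq\left(1-\frac1p\right)\left(1+\frac1p\right)^2,
\]
with equality when $\theta=\pi/2$. This angle occurs over every $\F_p$, by Deuring's theorem \cite{D41}. Nodal cubics give the smaller value $1-p^{-2}$. Hence
\[
\kappa=e^\gamma\prod_p\left(1-\frac1{p^2}\right)^2=\frac{e^\gamma}{\zeta(2)^2}.
\]

Choose $X\asymp Q^{1/6}$ such that all conductors in $\Sc(X)$ are at most $Q$. Take $\tau=\log_2Q+\log_4Q-C$, with $C$ so large that Theorem~\ref{thm:tail} applies and gives $\Phi_X(\tau)\geq\Phi(\tau)/2$. Since $e^\tau/\tau=o(\log X)$, we find $X^{5-o(1)}$ curves with $L(1,\sym^2E)<1/(\kappa\tau)$. An isogeny class over $\Q$ contains at most eight curves \cite{Ke82}, so these curves give $Q^{5/6-o(1)}$ distinct newforms. \qed

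\section{Simultaneous extremal values}

\subsection{Proof of Proposition~\ref{prop:sim}}

Write $\mathbf U=(U_1,\dots,U_M)$, and let $\theta_p$ be the angle of $E$ at a prime of good reduction. By \eqref{eq:flat}, for $E\in\Sc^\flat(X)$ we have
\begin{equation}\label{eq:vec}
\bigl(\log L(1,\sym^mE)\bigr)_{m\leq M}=\sum_{\substack{p\leq\log X\\p\nmid N_E}}\frac{\mathbf U(\theta_p)}p+O(1).
\end{equation}
Now $\sum_{p\leq\log X}1/p=\log_3X+O(1)$, and $0=\int\mathbf U\dd\mu$ belongs to $\mathcal K_M$. So all our vectors lie within $o(1)$ of $\mathcal K_M$.

Conversely, let $\sum_j\omega_j\mathbf U(\vartheta_j)$ be a finite convex combination, and let $\varepsilon>0$. By \eqref{eq:ST2}, every interval of length $\varepsilon$ has probability $\gg\varepsilon^3$ once $p>p_0(\varepsilon)$. Divide the primes in $(p_0,\log X]$ into sets $\Pc_j$ with
\[
\sum_{p\in\Pc_j}\frac1p=\{\omega_j+o(1)\}\log_3X.
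\]
By Theorem~\ref{thm:ind}, the curves that have good reduction and satisfy $|\theta_p-\vartheta_j|\leq\varepsilon$ for all $j$ and all $p\in\Pc_j$ form a proportion at least $\exp(-O_\varepsilon(\log X/\log_2X))$. This exceeds the proportion of curves outside $\Sc^\flat(X)$. So one of these curves lies in $\Sc^\flat(X)$. By \eqref{eq:vec}, its vector is within $O(\varepsilon)+o(1)$ of the given point. The proposition follows because $\mathcal K_M$ is compact. \qed

\section{An index of notation}\label{sec:index}

\[
\begin{array}{|l|l||l|l|}
\hline
\Sc(X),\ N_E&\text{after \eqref{eq:W}}&\alpha,\ h,\ \ell_p,\ \ell_p^*&\text{before \eqref{eq:kappa}}\\
\Sc^\flat(X)&\text{Theorem~\ref{thm:mom}}&\kappa&\eqref{eq:kappa}\\
\Omega_p,\ \theta&\text{before \eqref{eq:ell}}&I,\ D&\eqref{eq:D}\\
\ell_{m,p}&\eqref{eq:ell}&\Phi_X,\ \Phi&\text{after \eqref{eq:D}}\\
\av{\,\cdot\,}_X,\ \av{\,\cdot\,},\ U_m,\ \mu&\text{after \eqref{eq:ell}}&\|g\|,\ w&\text{\S~\ref{sec:heckeintro}}\\
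L_\bz,\ \Mc&\eqref{eq:M}&\Lambda&\eqref{eq:Lambda}\\
\hline
\end{array}
\]

\end{document}
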